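\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ordi}{\operatorname{ord}_{\infty}}
\newcommand{\op}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of Complex Affine Powers:\\ Beyond the Square Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many powers of degree 1 polynomials are needed to represent a complex univariate polynomial of degree $d$. Lower bounds of order $d$ are known over the real numbers, but only of order $\sqrt d$ over the complex numbers. We give a criterion for the linear independence of complex affine powers which contains the two known criteria and is optimal throughout the range between them, all up to constant factors. It implies that $(x+1)^{d+1}-x^{d+1}$ requires $\Omega(d/\sqrt{\Delta+1})$ terms when the exponents are at most $d$ and have average $d-\Delta$. The proof counts the poles of a Wronskian of shifted derivatives.

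For arbitrary exponents, and for powers of polynomials of degree $t$, we obtain the optimal lower bound $\Omega(d/t)$ for polynomials with circuits of size $O(d^{\epsilon})$, and the bound $\Omega(d/(t\log d))$ for polynomials with circuits of size $O(\log d)$. These circuits use algebraically independent constants.
\end{abstract}

\section{Introduction}

An \emph{affine power} is a polynomial $(x+a)^e$ with $a\in\cc$ and $e$ a nonnegative integer. This paper is about lower bounds on the number $l$ of terms in a representation
\begin{equation}\label{model}
f(x)=\sum_{i=1}^l \beta_i (x+y_i)^{e_i},\qquad \beta_i,y_i\in\cc,
\end{equation}
of a polynomial $f$ of degree $d$. When the $\beta_i$ and $y_i$ are real, Garc\'ia-Marco and Koiran~\cite{GK} proved $\Omega(d)$ lower bounds for
$$H_1(x)=\sum_{i=1}^k\alpha_i(x+x_i)^d \qquad\text{and}\qquad H_2(x)=(x+1)^{d+1}-x^{d+1},$$
the second one under the restriction $e_i\le d$. Their proofs rest on a criterion for the linear independence of real affine powers. They showed that this criterion fails over $\cc$, and asked for complex lower bounds beyond the $\Omega(\sqrt d)$ bound of~\cite{KKPS}. Our main result is a complex counterpart of their criterion.

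\begin{theorem}\label{independence}
Let $f_1,\ldots,f_s\in\cc[x]$ be distinct affine powers, and let $n_j$ be the number of $f_i$ of degree less than $j$. If
$$16\,n_j\,(n_1+\cdots+n_j)\le (j+1)^2$$
for every $j$ such that $n_j\ge n_{j-1}+2$, then the $f_i$ are linearly independent.
\end{theorem}

The theorem is optimal up to the constant 16 for every order of magnitude of $n_j$ between $\sqrt j$ and $j$ (Remark~\ref{opt}). We deduce lower bounds of order $d/\sqrt{\Delta+1}$ for $H_1$ and $H_2$, for representations whose exponents are at most $d$ and have average at least $d-\Delta$. The bound previously available was of order $\max(\sqrt d,d/(\Delta+1))$. For $\Delta=\sqrt d$, for instance, we go from $d^{1/2}$ to $d^{3/4}$. For $H_1$ with arbitrary coefficients and nodes, the new bound has the right order for every $\Delta$.

Our second group of results places no restriction on the exponents, and holds in the more general model of~\cite{KKPS}. Let $s_t(f)$ be the least $l$ such that
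\begin{equation}\label{modelt}
f(x)=\sum_{i=1}^l\beta_iQ_i(x)^{e_i},\qquad \beta_i\in\cc,\quad Q_i\in\cc[x],\quad \deg Q_i\le t.
\end{equation}
The lower bound of~\cite{KKPS} is $\Omega(\sqrt{d/t})$, while every polynomial of degree $d\geq t$ satisfies $s_t(f)=O(d/t)$. We show that a product of $k$ generic factors needs $(d+1)/(tk+1)$ terms (Theorem~\ref{lb3}). We also show that a single transcendental constant already yields $(d/t)^{2/3}/3$ (Theorem~\ref{lb4}).

These results do not settle the question of~\cite{GK} in its strictest reading. That would require an $\Omega(d)$ bound with unrestricted exponents for a polynomial whose coefficients are integers computable in time $d^{O(1)}$.

\subsection*{Motivation and connection to previous work}

Models~(\ref{model}) and~(\ref{modelt}) are univariate analogues of circuits of depth three and four. They were proposed in~\cite{KKPS,GK} as simple settings in which to look for methods stronger than Kayal's shifted partial derivatives~\cite{Kayal}.

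Consider a linear relation between $s$ complex affine powers of maximum degree $d$, and set $M=\sum_i(d+1-e_i)$. Two kinds of constraints on such a relation were known.
\begin{itemize}
\item[(a)] Jordan's lemma \cite[Lemma~1.35]{IK} gives $M>d+1$.
\item[(b)] Wronskians and shifted differential equations give $d=O(s^2)$~\cite{KKPS}. In the same vein, Koiran, Pecatte and Garc\'ia-Marco~\cite{KPG} proved independence when all exponents are at least $s(s-1)/2$.
\end{itemize}
We prove that $16sM>(d+2)^2$. Since $s\le M\le s(d+1)$, this contains (a) and (b) up to constant factors. It is stronger than both when $s\ll M\ll sd$.

It is conjectured in~\cite{KPG} that exponents of size $Cs$ ensure independence, for some absolute constant $C$. We do not prove this conjecture. We do obtain a subquadratic threshold when the exponents lie in an interval of length $o(s^2)$, and also when they take a bounded number of values (Corollary~\ref{large}). A quadratic threshold for the independence of powers also appears in recent work on identity testing and reconstruction~\cite{KST}.

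\subsection*{Wronskians of shifted derivatives}

A relation between affine powers is the same thing as a rational function $R$ with few partial fractions and a zero of high order at infinity. This is a reformulation of the duality with Birkhoff interpolation used in~\cite{GK}. Comparing the zeros and poles of $R$ gives~(a). Comparing the zeros and poles of the Wronskian of its terms, as in the work of Voloch~\cite{Voloch} and Brownawell and Masser~\cite{BM}, gives~(b).

We take instead the Wronskian of the $k^2$ shifted derivatives $z^uR^{(v)}$, $0\le u,v<k$. All of them vanish to high order at infinity, but each term of $R$ contributes fewer than $2k$ dimensions to their polar parts. The saving is the one behind the method of~\cite{Kayal,KKPS}. The difference is that we use it at each pole separately, so $k$ can be much smaller than $s$. Enlarging a family of functions before taking its Wronskian is a familiar device in Nevanlinna theory~\cite{Steinmetz}.

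\subsection*{Explicit polynomials}

The polynomials $H_1$ and $H_2$ can be taken with small integer coefficients. The polynomials of Section~\ref{arbitrary} are explicit in another sense, that of Valiant's theory~\cite{Valiant}: they have small arithmetic circuits, which may use arbitrary complex constants. The point is that they involve few constants. A dimension count gives the optimal bound for a polynomial with $d+1$ algebraically independent coefficients, but with $r$ independent constants it gives only about $r/(t+1)$. Methods in the style of Strassen~\cite{Strassen} use integer coefficients, but with exponentially many bits.

To do better we differentiate a representation with respect to the constants of $f$. The dimension estimate that we use is the one for derivatives of powers in~\cite{Kayal,KKPS}. Differentiating a decomposition along a family goes back to Terracini's lemma, and also underlies the work of Clemens~\cite{Clemens} on generic hypersurfaces.

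\subsection*{Organization of the paper}

Section~\ref{translation} turns linear relations into rational functions. In Section~\ref{wronskians} we bound the order of such a function at infinity and prove Theorem~\ref{independence}. The lower bounds for $H_1$ and $H_2$ and their optimality are the subject of Section~\ref{lb_section}. Section~\ref{arbitrary}, which can be read independently, deals with arbitrary exponents. In Section~\ref{fields} we discuss positive characteristic, integer constants and open problems. The appendix goes through a numerical example.

\section{From linear independence to partial fractions}\label{translation}

For a nonzero rational function $R=P/Q$ we set $\ordi R=\deg Q-\deg P$, and $\ordi 0=+\infty$. Thus $\ordi R\ge\omega$ means that $R(z)=O(z^{-\omega})$ at infinity. Note that $\ordi R'\ge\ordi R+1$.

\begin{proposition}\label{dual}
Let $e_1,\ldots,e_s\le d$ and $m_i=d+1-e_i$. We have $\sum_i c_i(x+a_i)^{e_i}=0$ if and only if
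$$R(z)=\sum_{i=1}^s \frac{c_i}{\binom{d}{e_i}}\,\frac1{(z-a_i)^{m_i}}$$
satisfies $\ordi R\ge d+2$.
\end{proposition}

\begin{proof}
Let $0\le n,N\le d$. For $N\geq n$, the coefficient of $x^{d-N}$ in $(x+a)^{d-n}$ is
$$\binom{d-n}{N-n}a^{N-n}=\binom dN\binom dn^{-1}\binom Nn a^{N-n},$$
and the coefficient of $z^{-N-1}$ in the expansion of $(z-a)^{-n-1}$ at infinity is $\binom Nna^{N-n}$. For $N<n$ both coefficients are zero. Hence the coefficient of $x^{d-N}$ in $\sum_ic_i(x+a_i)^{e_i}$ is $\binom dN$ times the coefficient of $z^{-N-1}$ in $R$. Let $N$ run from $0$ to $d$.
\end{proof}

For example, the identity $(x+1)^2-(x-1)^2-4x=0$ corresponds to
$$\frac1{z-1}-\frac1{z+1}-\frac2{z^2}=\frac{2}{z^2(z^2-1)},$$
which has order 4 at infinity. The affine powers of degree exactly $d$ correspond to the terms with $m_i=1$.

\section{Wronskians}\label{wronskians}

Throughout this section we fix a rational function
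\begin{equation}\label{R}
R(z)=\sum_{i=1}^s\frac{\gamma_i}{(z-a_i)^{m_i}}.
\end{equation}
The $\gamma_i$ are nonzero, the pairs $(a_i,m_i)$ are distinct, the $m_i$ are positive integers, and \emph{at least one $m_i$ is equal to} 1. We call $m_i$ the order of the $i$th term. By uniqueness of partial fraction decomposition $R\ne0$. We set
$$M=m_1+\cdots+m_s,\qquad \omega=\ordi R.$$

The Wronskian of $g_1,\ldots,g_D\in\cc(z)$ is $\det(g_j^{(i)})_{0\le i<D,\,1\le j\le D}$. It is nonzero exactly when the $g_j$ are linearly independent over $\cc$ (see e.g.~\cite{BD}), and a change of basis multiplies it by a nonzero constant. For $b\in\cc$ and a family $\mathcal B$ of $D$ rational functions, put
$$\pi_b(\mathcal B)=\sum_{g}\ \big((\text{order of the pole of $g$ at $b$})+D-1\big),$$
where the sum runs over those $g\in\mathcal B$ which have a pole at $b$.

\begin{lemma}\label{count}
Let $F\subset\cc(z)$ be a complex vector space of finite dimension $D\geq 1$. For each $b\in\cc\cup\{\infty\}$ choose a basis $\mathcal B_b$ of $F$. Then
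$$\sum_{g\in\mathcal B_\infty}\ordi g\ \le\ \sum_{b\in\cc}\pi_b(\mathcal B_b).$$
\end{lemma}

\begin{proof}
Let $W\neq0$ be the Wronskian of a basis of $F$. Expanding the determinant in the basis $\mathcal B_\infty$ shows that $\ordi W$ is at least the left-hand side. Expanding it in the basis $\mathcal B_b$ shows that the order of the pole of $W$ at $b$, if any, is at most $\pi_b(\mathcal B_b)$. Finally, $\ordi W$ is at most the degree of the denominator of $W$.
\end{proof}

We now fix an integer $k\ge1$ and consider the $k^2$ \emph{shifted derivatives}
$$z^uR^{(v)}(z),\qquad 0\le u,v<k.$$
Expanding $z^u$ in powers of $z-b$ shows that, for $0\le u,v<k$,
\begin{equation}\label{local}
z^u\Big(\frac{d}{dz}\Big)^v(z-b)^{-m}\ \in\ \operatorname{span}\{(z-b)^{-m'}:\ |m'-m|<k\}.
\end{equation}
We bound $\omega$ in two different ways, according to whether the shifted derivatives are linearly independent or not.

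\begin{proposition}\label{free}
If the shifted derivatives are linearly independent, then
$$k^2\omega\le(2k-1)\big(M+s(k^2-1)\big).$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{count} to their span $F$, which has dimension $k^2$. For $\mathcal B_\infty$ we take the shifted derivatives themselves. Since $\ordi (z^uR^{(v)})\ge\omega+v-u$, their orders at infinity add up to at least $k^2\omega$.

Let $b\in\cc$. By~(\ref{local}), the polar part at $b$ of an element of $F$ involves only powers $(z-b)^{-m'}$ with $m'=m_i+j$, where $a_i=b$ and $|j|<k$. By Gaussian elimination, $F$ has a basis $\mathcal B_b$ in which the elements with a pole at $b$ have poles of pairwise distinct orders. All the numbers $m_i+j+k^2-1$ with $|j|<k$ are positive, so
$$\pi_b(\mathcal B_b)\le\sum_{i:\,a_i=b}\ \sum_{|j|<k}(m_i+j+k^2-1)=(2k-1)\sum_{i:\,a_i=b}(m_i+k^2-1).$$
It remains to sum over $b$.
\end{proof}

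In the other case $R$ satisfies a small differential equation. This forces its terms to come in a few tight groups.

\begin{proposition}\label{ode}
If the shifted derivatives are linearly dependent, then $\omega\le(2k-2)s$.
\end{proposition}

\begin{proof}
There is a nonzero operator $\op=\sum_{0\le u,v<k}\lambda_{uv}z^u(d/dz)^v$ with $\op R=0$. Let $\nu\le k-1$ be its order and $P(z)$ its leading coefficient. Since $R\ne0$ we have $\nu\ge1$, hence $k\ge2$. The polynomial $P$ vanishes at every pole $b$ of $R$, since otherwise $PR^{(\nu)}$ would have a pole at $b$ of higher order than the other terms of $\op R$. The number $h$ of distinct poles of $R$ therefore satisfies
\begin{equation}\label{fewpoles}
h\le k-1.
\end{equation}

For each pole $b$, list in increasing order the number 0 and the orders $m_i$ with $a_i=b$. Cut this list wherever two consecutive entries differ by at least $2k-1$. Let $\mu_b\ge0$ be the largest entry of the first piece, and call the other pieces \emph{blocks}. For a block $B$, let $R_B$ be the sum of the corresponding terms of~(\ref{R}).

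We claim that $\op R_B=0$. Let $B$ be a block at $b$. By~(\ref{local}), $\op R_B$ is a linear combination of powers $(z-b)^{-m'}$ with
\begin{equation}\label{range}
\min B-k<m'<\max B+k.
\end{equation}
All these $m'$ are positive since $\min B\ge2k-1$. Now consider a term of $R$ outside $B$. If its pole is not $b$, its image by $\op$ is regular at $b$. If its pole is $b$, its order is at distance at least $2k-1$ from the interval $[\min B,\max B]$, and by~(\ref{local}) its image by $\op$ involves no $m'$ in the range~(\ref{range}). Since the Laurent expansion of $\op R$ at $b$ is zero, the claim follows.

Let $B_1,\ldots,B_q$ be the blocks at all the poles, and let $R_0=R-\sum_jR_{B_j}$. A term of order 1 belongs to no block because $k\ge2$, so $R_0\ne0$. The functions $R_0,R_{B_1},\ldots,R_{B_q}$ involve disjoint sets of partial fractions, so they are linearly independent. All of them are annihilated by $\op$. Hence
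\begin{equation}\label{fewblocks}
q+1\le\nu\le k-1.
\end{equation}

We apply Lemma~\ref{count} to their span, which has dimension $q+1$. At infinity we use the basis $R,R_{B_1},\ldots,R_{B_q}$, and at all finite points the basis $R_0,R_{B_1},\ldots,R_{B_q}$. Since $\ordi R_B\ge\min B$, we get
$$\omega+\sum_{j=1}^q\min B_j\ \le\ \sum_{j=1}^q(\max B_j+q)+\sum_{b}(\mu_b+q),$$
where $b$ runs over the $h$ poles. The quantity $\sum_j(\max B_j-\min B_j)+\sum_b\mu_b$ is the sum of the gaps at which we did not cut. There are $s-q$ such gaps, each at most $2k-2$. By~(\ref{fewpoles}) and~(\ref{fewblocks}) we conclude that
$$\omega\le(2k-2)(s-q)+q(q+h)\le(2k-2)s.\qedhere$$
\end{proof}

Together, the two propositions give the main result of this section.

\begin{theorem}\label{order}
Every rational function of the form~(\ref{R}) satisfies $\ordi R<4\sqrt{sM}$.
\end{theorem}

\begin{proof}
Let $\rho=\sqrt{M/s}\ge1$ and $k=\lfloor\rho\rfloor$. If the shifted derivatives are dependent, Proposition~\ref{ode} gives $\omega<2\rho s$. Suppose that they are independent. Since $(\rho-k)^2<1$ we have
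$$M+s(k^2-1)=s(\rho^2+k^2-1)<2\rho ks,$$
so Proposition~\ref{free} gives $\omega<4\rho s$. Finally, $\rho s=\sqrt{sM}$.
\end{proof}

\begin{corollary}\label{relation}
Suppose that $\sum_{i=1}^sc_i(x+a_i)^{e_i}=0$, where $s\geq 1$, the affine powers are distinct and the $c_i$ are nonzero. Let $d=\max_ie_i$. Then
$$(d+2)^2<16\,s\sum_{i=1}^s(d+1-e_i).$$
\end{corollary}

\begin{proof}
The function $R$ of Proposition~\ref{dual} is of the form~(\ref{R}), and $\ordi R\ge d+2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{independence}}

Suppose that the $f_i$ satisfy a nontrivial relation, and keep only the terms with a nonzero coefficient. Let $d$ be their maximum degree and $j=d+1$. At least two of them have degree $d$, so $n_j\ge n_{j-1}+2$. The relation has at most $n_j$ terms, and
$$\sum_{i:\,e_i<j}(j-e_i)=n_1+\cdots+n_j.$$
Corollary~\ref{relation} gives $(j+1)^2<16n_j(n_1+\cdots+n_j)$, contrary to the hypothesis.\qed

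\section{Lower bounds}\label{lb_section}

We begin with the consequences for the conjecture of~\cite{KPG}.

\begin{corollary}\label{large}
A family of $s$ distinct complex affine powers is linearly independent in each of the following cases.
\begin{itemize}
\item[(i)] The exponents lie in an interval $[E,E+L]$, and $E+2\ge4s\sqrt{L+1}$.
\item[(ii)] The exponents take at most $q$ values, and $e_i+2\ge(4s)^{2-2^{1-q}}$ for all $i$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider a relation with nonzero coefficients, of maximum degree $d$. In case (i), Corollary~\ref{relation} gives $E+2\le d+2<4s\sqrt{L+1}$, a contradiction.

In case (ii), let $R$ be the function of Proposition~\ref{dual}. Let $1=\mu_1<\cdots<\mu_r$ be the distinct orders of its terms, where $r\le q$, and put $\mu_{r+1}=d+2$. Let $R_j$ be the sum of the terms of order at most $\mu_j$. Both $R$ and $R-R_j$ have order at least $\mu_{j+1}$ at infinity, so the same is true of $R_j$. Theorem~\ref{order} gives $\mu_{j+1}<4s\sqrt{\mu_j}$. By induction $\mu_{j+1}<(4s)^{2-2^{1-j}}$, which for $j=r$ contradicts the hypothesis.
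\end{proof}

For two exponents, and for exponents in an interval of length $s$, the threshold is thus $O(s^{3/2})$.

For a real number $\Delta\ge0$, say that representation~(\ref{model}) has \emph{deficiency at most $\Delta$} if $e_i\le d$ for all $i$ and $\sum_i(d-e_i)\le l\Delta$. This is a condition on the average exponent only, and some exponents may be very small.

\begin{theorem}[First lower bound]\label{lb1}
Let $H_1(x)=\sum_{i=1}^k\alpha_i(x+x_i)^d$, where the $x_i$ are distinct complex numbers and the $\alpha_i$ are nonzero. If
$$k\le\frac{d+2}{6\sqrt{\Delta+2}},$$
then every representation of $H_1$ of deficiency at most $\Delta$ has $l\ge k$ terms.
\end{theorem}

\begin{proof}
Suppose that $l<k$. Subtract the two expressions for $H_1$ and collect equal affine powers. At least one of the $(x+x_i)^d$ keeps a nonzero coefficient, so we obtain a relation of maximum degree $d$. It has fewer than $2k$ terms, and the sum of the numbers $d+1-e$ over its exponents $e$ is at most $k+l(\Delta+1)<k(\Delta+2)$. Corollary~\ref{relation} gives $(d+2)^2<32k^2(\Delta+2)$, which contradicts the bound on $k$.
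\end{proof}

\begin{theorem}[Second lower bound]\label{lb2}
Every representation of $H_2(x)=(x+1)^{d+1}-x^{d+1}$ of deficiency at most $\Delta$ satisfies
$$l>\frac{d+3}{4\sqrt{\Delta+2}}-2.$$
\end{theorem}

\begin{proof}
The representation yields a relation of maximum degree $d+1$ with at most $l+2$ terms. The sum of the numbers $d+2-e$ over its exponents $e$ is at most $2+l(\Delta+2)\le(l+2)(\Delta+2)$. Apply Corollary~\ref{relation} with $d+1$ in place of $d$.
\end{proof}

\begin{remark}\label{opt}
Theorems~\ref{independence} and~\ref{lb1} are optimal up to constant factors over their whole range. Let $K$ be an integer with $\sqrt{d+1}<K\le d+1$, let $\xi$ be a primitive $K$th root of unity, and let $h=\lfloor(d+1)/K\rfloor$. Then $1\le h<K$. The following identity is from~\cite{GK}:
\begin{equation}\label{comb}
\sum_{i=1}^K\xi^i(x+\xi^i)^d=K\sum_{i=1}^h\binom d{iK-1}x^{d+1-iK}.
\end{equation}
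In this family the only repeated degree is $d$. For $j=d+1$ we have
$$n_j=K+h\le2K,\qquad n_1+\cdots+n_j=K+K\,\frac{h(h+1)}2\le2Kh^2.$$
The product of these two numbers is at most $4(d+1)^2$. So Theorem~\ref{independence} becomes false if 16 is replaced by $1/4$, and $n_j$ can be given any order of magnitude between $\sqrt j$ and $j$.

Now keep $k=\lfloor(K+h)/2\rfloor+1\le K$ of the $d$th powers on the left-hand side of~(\ref{comb}), and move the others to the right. We obtain a polynomial of the form $H_1$ with a representation by $l=K+h-k<k$ terms. Here $l\ge(K-1)/2\geq K/4$ and $\sum_i(d-e_i)\le hd\le(d+1)^2/K$. The deficiency is therefore at most $\Delta=4(d+1)^2/K^2$, and $k\le K=2(d+1)/\sqrt\Delta$.
\end{remark}

\section{Arbitrary exponents}\label{arbitrary}

We turn to the measure $s_t$ defined by~(\ref{modelt}). A derivation of a ring is an additive map which satisfies the Leibniz rule. It need not be $\cc$-linear. Call a derivation of $\cc[x]$ \emph{admissible} if it does not increase degrees. Examples are $x\,d/dx$ and any derivation of $\cc$ applied to the coefficients. Linear combinations of admissible derivations are admissible.

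We use one standard fact~\cite[Chapter~VIII, \S5]{Lang}. If $\theta_1,\ldots,\theta_r\in\cc$ are algebraically independent over $\qq$, the partial derivatives $\partial/\partial\theta_j$ of $\qq(\theta_1,\ldots,\theta_r)$ extend to derivations of $\cc$. We keep the same notation for these extensions.

\begin{proposition}\label{tool}
Let $f\in\cc[x]$, and let $K\ge0$ and $L\ge1$ be integers. Let $N$ be the dimension of the complex vector space spanned by the polynomials
$$x^u\,\delta_1\cdots\delta_jf\qquad(0\le u<L,\ \ 0\le j\le K,\ \ \delta_1,\ldots,\delta_j\text{ admissible}).$$
Then $s_t(f)\ge N/(tK+L)$.
\end{proposition}

\begin{proof}
Let $Q\neq0$ be of degree at most $t$, and let $\delta$ be admissible. Extend $\delta$ to $\cc(x)$ by the quotient rule. For $P\in\cc[x]$ we have
$$\delta(Q^{e-j}P)=Q^{e-j-1}\big((e-j)P\,\delta Q+Q\,\delta P\big).$$
By induction, $\delta_1\cdots\delta_j(\beta Q^e)=Q^{e-j}P$ for some $P$ of degree at most $tj$. For $j\le K$ and $u<L$, the polynomial $x^u\delta_1\cdots\delta_j(\beta Q^e)$ therefore lies in
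$$\{Q^{e-K}P:\ \deg P<tK+L\}.$$
This is a complex vector space of dimension $tK+L$ which depends only on $Q$ and $e$. Derivations are additive, so a representation of $f$ with $l$ terms gives $N\le l(tK+L)$.
\end{proof}

\begin{theorem}[Third lower bound]\label{lb3}
Let $m\ge2$ and $k\ge1$, and let the $km$ complex numbers $\theta_{i,j}$ be algebraically independent over $\qq$. The polynomial
$$G_1(x)=\prod_{j=0}^{k-1}\Big(\sum_{i=0}^{m-1}\theta_{i,j}\,x^{im^j}\Big)$$
has degree $d=m^k-1$ and an arithmetic circuit of size $O(km)$. For every $t\ge1$,
$$s_t(G_1)\ge\frac{d+1}{tk+1}.$$
\end{theorem}

\begin{proof}
The circuit computes the powers $x^{m^j}$ one from another and evaluates each factor by Horner's rule. For any digits $0\le i_0,\ldots,i_{k-1}<m$ we have
$$\frac{\partial}{\partial\theta_{i_0,0}}\cdots\frac{\partial}{\partial\theta_{i_{k-1},k-1}}\,G_1=x^{i_0+i_1m+\cdots+i_{k-1}m^{k-1}}.$$
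These are all the monomials of degree at most $d$. Apply Proposition~\ref{tool} with $K=k$ and $L=1$.
\end{proof}

For fixed $k$ this is an $\Omega(d/t)$ lower bound for a polynomial with a circuit of size $O(d^{1/k})$. For $m=2$ it is an $\Omega(d/(t\log d))$ lower bound for a polynomial with a circuit of size $O(\log d)$.

The number of constants can be made independent of $d$ if we also use shifts and the derivation $x\,d/dx$.

\begin{theorem}[Fourth lower bound]\label{lb4}
Let $r\ge0$, $m\ge2$ and $t\ge1$. Let $\theta_0=1$, let $\theta_1,\ldots,\theta_r$ be algebraically independent over $\qq$, and put $y_j=\theta_jx^{tm^{j+1}}$. The polynomial
$$G_2(x)=\prod_{j=0}^r(1+y_j+\cdots+y_j^{m-1})$$
has degree $d<tm^{r+2}$ and an arithmetic circuit of size $O(\log d)$. It satisfies
$$s_t(G_2)\ge\frac{m^{r+1}}{r+2}>\frac1{r+2}\Big(\frac dt\Big)^{1-\frac1{r+2}}.$$
\end{theorem}

\begin{proof}
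The degree is $tm(m^{r+1}-1)$. Once $y_0$ is computed, each further factor takes $O(\log m)$ operations by repeated squaring, which gives the circuit. Consider the admissible derivations
$$\delta_j=\theta_j\frac{\partial}{\partial\theta_j}\quad(1\le j\le r),\qquad \delta_0=\frac{x}{tm}\,\frac d{dx}-\sum_{j=1}^rm^j\delta_j.$$
For $0\le j\le r$, the derivation $\delta_j$ multiplies $y_0^{i_0}\cdots y_r^{i_r}$ by $i_j$. By Lagrange interpolation, each of these monomials with $0\le i_0,\ldots,i_r<m$ is obtained by applying to $G_2$ a polynomial in $\delta_0,\ldots,\delta_r$ with rational coefficients, of total degree $K=(r+1)(m-1)$.

Up to nonzero scalars, these monomials are the $x^{tmn}$ with $0\le n<m^{r+1}$. After multiplication by $x^u$ for $0\le u<L=tm$ we get all the monomials of degree less than $tm^{r+2}$. Since $tK+L\le t(r+2)m$, Proposition~\ref{tool} gives the result.
\end{proof}

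For $r=0$ we recover the order $\sqrt{d/t}$ of~\cite{KKPS}. With one transcendental number, such as $\pi$, the exponent rises to $2/3$, and a fixed finite set of constants brings it as close to 1 as we wish. The following upper bound shows that Theorem~\ref{lb3} has the right order for fixed $k$.

\begin{proposition}\label{upper}
Every $f\in\cc[x]$ of degree $d$ satisfies $s_t(f)\le2\lceil(d+1)/t\rceil$.
\end{proposition}

\begin{proof}
Suppose that $\deg f<et$ with $e\geq 1$, and let $Q=x^t+q_1x^{t-1}+\cdots+q_t$. For $1\le j\le t$, the coefficient of $x^{et-j}$ in $Q^e$ is $eq_j$ plus a polynomial in $q_1,\ldots,q_{j-1}$. We can therefore choose $Q$ so that $f-Q^e+x^{et}$ has degree less than $(e-1)t$. The result follows by induction on $e$.
\end{proof}

\section{Changing fields and constants}\label{fields}

In characteristic $p$, the identity $(x+1)^{p^n}-x^{p^n}-1=0$ violates Corollary~\ref{relation} for large $n$. There is no such obstruction when $p$ is large compared with the degree. In particular, the results of Section~\ref{lb_section} apply to finite fields of large characteristic.

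\begin{proposition}\label{charp}
Corollary~\ref{relation} holds over every field of characteristic $p\ge(d+2)^2$.
\end{proposition}

\begin{proof}
Assume for contradiction that $16sM\le(d+2)^2$. The integer $k$ in the proof of Theorem~\ref{order} then satisfies $sk\le(d+2)/4$. We used characteristic 0 in three ways.

First, the binomial coefficients $\binom dN$ in Proposition~\ref{dual} must be nonzero. This holds since $p>d$. Second, in Proposition~\ref{ode}, each of the first $k-1$ derivatives of $R$ must increase the order of a pole by exactly one. This holds since $p>d+k$.

Third, the independent families that we considered must have nonzero Wronskians. This is also what bounds the number of solutions of $\op$ in~(\ref{fewblocks}). After multiplication by a common denominator, these families consist of polynomials of degree at most $M+sk+k<p$. Choose a basis of monic polynomials with distinct degrees. The leading coefficient of its Wronskian is the Vandermonde determinant of these degrees, which is nonzero modulo $p$.
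\end{proof}

The constants of Section~\ref{arbitrary} do not have to be transcendental.

\begin{proposition}\label{integers}
Fix the integer parameters in Theorem~\ref{lb3} or Theorem~\ref{lb4}. There is a nonzero polynomial $\Phi$ with rational coefficients such that the lower bound holds whenever the constants $\theta$ satisfy $\Phi(\theta)\ne0$. In particular, it holds for some integer constants.
\end{proposition}

\begin{proof}
We first bound the exponents. Let $f=g_1+\cdots+g_l$ be a shortest representation of a nonzero polynomial of degree at most $d$, with $g_i=\beta_iQ_i^{e_i}$. The $g_i$ are linearly independent, so their Wronskian $W$ is nonzero. Its $i$th column is divisible by $Q_i^{\max(0,e_i-l+1)}$, hence $\deg W\ge\sum_i\deg g_i-l(l-1)t$. Replacing $g_j$ by $f$ does not change $W$, hence $\deg W\le d+\sum_{i\ne j}\deg g_i$. Thus $\deg g_j\le d+l(l-1)t$ for every $j$. When $Q_j$ is constant we may take $e_j=0$.

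It follows that only finitely many tuples of exponents need to be considered in representations shorter than the lower bound. By quantifier elimination, the set of $\theta$ for which the bound fails is constructible and defined over $\qq$. It contains no algebraically independent tuple, so it lies in a hypersurface defined over $\qq$.
\end{proof}

This argument does not provide small integers. The main open problem is to find constants with $d^{O(1)}$ bits, computable in time $d^{O(1)}$, for which Theorem~\ref{lb3} or Theorem~\ref{lb4} holds.

A second problem is to remove the dependence on $\Delta$ from Theorem~\ref{lb2}. By Remark~\ref{opt}, the inequality of Corollary~\ref{relation} cannot be improved by more than a constant factor. A proof must therefore use more about $H_2$ than the number of terms and the sum of the exponents.

\appendix

\section*{Appendix: a numerical example}

Consider 1000 distinct affine powers, 500 of degree $d$ and 500 of degree $d-399$. Jordan's lemma guarantees their independence for $d\ge200499$. The criterion of~\cite{KPG} requires $d-399\ge499500$.

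Suppose that there is a relation and that $d\geq 898$. The 500 powers of degree $d-399$ are independent, so the relation involves a power of degree $d$. It gives a function $R$ with $\ordi R\ge d+2$, made of at most 500 terms of order 1 and at most 500 terms of order 400. Thus $s\le1000$ and $M\le200500$.

Take $k=14$, so that there are 196 shifted derivatives. If they are dependent, Proposition~\ref{ode} gives $d+2\le26000$. If they are independent, their Wronskian vanishes to order at least $196(d+2)$ at infinity. Each term of $R$ accounts for at most 27 pole orders, and the Wronskian has at most
$$27\,(200500+1000\cdot195)=10678500$$
poles, counted with multiplicity. Hence $d+2\le54482$. The family is therefore independent for every $d\ge54481$, whatever the complex nodes.

\end{document}
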